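\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\out}{{\rm Out}}
\newcommand{\re}{{\rm Re}\,}

\newtheorem{main}{Theorem}
\newtheorem{lemma}[main]{Lemma}
\newtheorem{rem}[main]{Remark}
\newtheorem{defi}[main]{Definition}

\title{Multiple Kodaira fibrations and holomorphic $1$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Llosa Isenrich and Py proved that if a compact complex surface carries three distinct Kodaira fibrations, then its fundamental group maps onto a finite index subgroup of the product of the fundamental groups of the three bases. We give a short elementary proof of this theorem, in the strong form where only one of the fibrations is a submersion. An image of infinite index would produce a linear relation between three holomorphic $1$-forms, and we exclude this relation by comparing two orders of vanishing at one point. We also give a short proof of their theorem on the monodromy of ${\rm CAT}(0)$ surface-by-surface groups.
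\end{abstract}

\tableofcontents

\section{Introduction}

A non-isotrivial holomorphic submersion with connected fibers from a compact complex surface onto a Riemann surface is called a {\it Kodaira fibration}. Its base always has genus at least $2$. The original examples, due to Atiyah and Kodaira~\cite{atiyah,kodaira}, come with two such maps, and Catanese~\cite{catanese} and Salter~\cite{salter} asked whether there can be three. Llosa Isenrich and Py~\cite[Theorem 2]{lip} found a restriction on the fundamental group of any surface for which this happens. The purpose of this text is to give an elementary proof of their theorem.

\vspace{.3cm}

\noindent {\bf Convention.} Manifolds and covering spaces are connected, and coverings are unramified unless we say otherwise. A {\it surface group} is the fundamental group of a closed Riemann surface of genus at least $2$.

\begin{defi}
Let $X$ be a compact complex surface. We call fibration any holomorphic map from $X$ onto a closed Riemann surface whose fibers are connected. Two fibrations are distinct if they do not have the same fibers.
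\end{defi}

Critical points and multiple fibers are allowed. Two fibrations with the same fibers differ by an isomorphism of their bases, so they induce morphisms with the same kernel on $\pi_1(X)$. Fibrations which are distinct in the sense of~\cite{lip} are therefore distinct in ours. The following statement combines Theorem 2 of~\cite{lip} with its reinforcement~\cite[Remark 29]{lip}.

\begin{main}[Llosa Isenrich, Py]\label{three}
Let $f_i : X\to \Sigma_i$, $1\le i\le 3$, be pairwise distinct fibrations of a compact complex surface over Riemann surfaces of genus at least $2$. If $f_1$ is a submersion, then the morphism
$$f_\ast : \pi_1(X)\to \pi_1(\Sigma_1)\times \pi_1(\Sigma_2)\times \pi_1(\Sigma_3)$$
induced by $f=(f_1,f_2,f_3)$ has finite index image. This applies in particular to three distinct Kodaira fibrations.
\end{main}

The only earlier proof we know of is the original one, which has three steps. A theorem of Bridson, Howie, Miller and Short~\cite{bhms} shows that the image of $f_\ast$ is finitely presented. If this image has infinite index, a classification theorem of Llosa Isenrich~\cite{llosa} then identifies $f(X)$, up to finite coverings, with a fiber of a map to an elliptic curve. Finally, to exclude this possibility, one proves that the normalization of $f(X)$ is smooth, using Milnor fibers and Mumford's theorem on normal surface singularities~\cite{mumford}.

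Our proof uses none of these results, nor the fact that $X$ is K\"ahler. It takes place on the smooth surface $X$ rather than on $f(X)$. If the index is infinite, one commutator computation yields, on a finite covering, a linear relation between holomorphic $1$-forms pulled back from the three bases. Near a suitable point this relation integrates to
$$z^a+u^b+v^c=0 \qquad (b,c\ge 2),$$
where $z$ is a coordinate. Differentiating once along the fibers of $z$ gives a contradiction. The background needed is the degree of a map, the classical theory of $1$-forms on a closed Riemann surface, and unique factorization of convergent power series.

Several ingredients have a history. The commutator computation is standard in the theory of subdirect products~\cite{bm,bhms}. The relation between $1$-forms is the infinitesimal counterpart of the Albanese map argument of~\cite{llosa}, which is credited there to a suggestion of Delzant. The sum of three powers appears in~\cite[\S 2.3]{lip} as a local equation for $f(X)$. Differentiating such an equation to obtain divisibility relations is the device behind the Mason--Stothers theorem~\cite{mason,stothers}, and Makar-Limanov~\cite{ml} uses it for locally nilpotent derivations in a form close to ours. Our contribution is the observation that this device, applied at one point of $X$, makes both the classification and the singularity theory unnecessary.

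\vspace{.3cm}

The second theorem of~\cite{lip} also has a short proof, which we include as a complement. A group is ${\rm CAT}(0)$ if it acts isometrically, properly discontinuously and cocompactly on a proper ${\rm CAT}(0)$ space. For a normal subgroup $R\lhd G$, conjugation defines the {\it monodromy} $G/R\to\out(R)$.

\begin{main}\label{cat}
Let $R$ be a finitely generated normal subgroup of a ${\rm CAT}(0)$ group $G$. Then the kernel of the monodromy $G/R\to \out(R)$ is finitely generated. If moreover $G/R$ is a surface group, the monodromy is injective or has finite image.
\end{main}

When $R$ is a surface group, the last assertion is Theorem 3 of~\cite{lip}. It is proved there with Monod's splitting theorem~\cite{monod}, by a method that Zhu~\cite{zhu} later extended to a larger class of quotients $G/R$. We point out that it follows from the known finite generation of centralizers in ${\rm CAT}(0)$ groups. We do not discuss the constructions of families of Riemann surfaces which form the last part of~\cite{lip}.

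\vspace{.3cm}

Theorem~\ref{three} is proved in Section~\ref{secfib}, and Theorem~\ref{cat} is proved independently in Section~\ref{seccat}. Section~\ref{secrem} comments on the hypotheses of Theorem~\ref{three}.

\section{Multiple fibrations}\label{secfib}

Section~\ref{secprel} contains two standard lemmas, on pairs of fibrations and on subgroups of direct products. Section~\ref{secloc} contains the local computation, and Section~\ref{secproof} deduces Theorem~\ref{three}.

\subsection{Preliminary results}\label{secprel}

Consider a map of nonzero degree between closed oriented manifolds of the same dimension. It is surjective, and its lifts between finite covering spaces again have nonzero degree. Its image on fundamental groups has finite index, since otherwise the map would factor through a noncompact covering space, whose top homology vanishes.

\begin{lemma}\label{pairs}
Let $p : X\to S$ and $q : X\to T$ be distinct fibrations. Then $q$ is nonconstant on every fiber of $p$, and the map $(p,q) : X\to S\times T$ has nonzero degree.
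\end{lemma}
{\it Proof.} Suppose that $q$ is constant on a fiber of $p$. By properness, $q$ maps the nearby fibers into a coordinate disc, so it is constant on the nearby regular fibers by the maximum principle. Hence $dp\wedge dq$ vanishes on a nonempty open set, and thus on $X$. It follows that each of the two maps is constant on the regular fibers of the other. This extends to all fibers by continuity. Indeed, if $p(x)=p(y)$, the openness of $p$ gives sequences $x_n\to x$ and $y_n\to y$ such that $p(x_n)=p(y_n)$ is a regular value, whence $q(x)=q(y)$; and symmetrically. So $p$ and $q$ have the same fibers, a contradiction.

In particular $q$ is nonconstant on a regular fiber of $p$, so $(p,q)$ is a local biholomorphism at some point. By Sard's theorem its image contains a regular value. As the map is holomorphic, each preimage of this value contributes $+1$ to the degree.\hfill $\Box$

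\begin{lemma}\label{group}
Let $G_1,G_2,G_3$ be finitely generated groups. Let $H<G_1\times G_2\times G_3$ be a subgroup of infinite index whose projection to $G_i\times G_j$ has finite index for all $i<j$. Then there are finite index subgroups $A_i<G_i$ and a nonzero morphism $\chi$ from $A=A_1\times A_2\times A_3$ to $\Z$ which vanishes on $H\cap A$.
\end{lemma}
{\it Proof.} Let $A_1$ be the set of $a\in G_1$ such that $H$ contains an element of the form $(a,1,\ast)$ and an element of the form $(a,\ast,1)$. It is the intersection of two finite index subgroups of $G_1$. For $a,b\in A_1$, the group $H$ contains
$$[(a,1,\ast),(b,\ast,1)]=([a,b],1,1).$$
Define $A_2$ and $A_3$ symmetrically. Then $H$ contains $[A,A]$, so $A/(H\cap A)$ is a finitely generated abelian group. It is infinite because $H$ has infinite index, and therefore it surjects onto $\Z$.\hfill $\Box$

\subsection{Sums of three powers}\label{secloc}

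Recall that the ring $\C\{z,w\}$ of germs of holomorphic functions at the origin of $\C^2$ is a unique factorization domain.

\begin{lemma}\label{local}
Let $u,v\in\C\{z,w\}$ vanish at the origin and satisfy
\begin{equation}\label{fermat}
z^a+u^b+v^c=0
\end{equation}
for some integers $a\ge 1$ and $b,c\ge 2$. Then $u$ vanishes identically on $\{z=0\}$.
\end{lemma}
{\it Proof.} Suppose that $u(0,w)$ is not identically zero. By~\eqref{fermat}, neither is $v(0,w)$. Let $m\ge 1$ and $n\ge 1$ be their respective orders of vanishing at $w=0$. A common prime factor of $u$ and $v$ would divide $z^a$, while $z$ does not divide $u$. So $u$ and $v$ are coprime. Differentiating~\eqref{fermat} with respect to $w$ gives
$$b\,u^{b-1}\,\partial_w u=-c\,v^{c-1}\,\partial_w v.$$
Since $b,c\ge 2$, we deduce that $u$ divides $\partial_w v$ and that $v$ divides $\partial_w u$. Setting $z=0$, we obtain $m\le n-1$ and $n\le m-1$, which is impossible.\hfill $\Box$

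\subsection{Multiple fibrations and $1$-forms}\label{secproof}

We use two classical facts about a closed Riemann surface $S$ of genus $g$, see~\cite[\S 17 and \S 19]{forster}. Every morphism $\pi_1(S)\to\R$ has the form $\gamma\mapsto\re\int_\gamma\omega$ for some holomorphic $1$-form $\omega$. A nonzero holomorphic $1$-form has $2g-2$ zeros, counted with multiplicity.

\vspace{.3cm}

\noindent {\it Proof of Theorem~\ref{three}.} Suppose that $H=f_\ast(\pi_1(X))$ has infinite index. By Lemma~\ref{pairs}, its projections to pairs of factors have finite index. Let $A=A_1\times A_2\times A_3$ and $\chi$ be given by Lemma~\ref{group}. Let $\Sigma_i'\to\Sigma_i$ and $X'\to X$ be the finite coverings associated with $A_i$ and $f_\ast^{-1}(A)$, and let $g_i : X'\to\Sigma_i'$ be the based lift of $f_i$. Then $g_1$ is a submersion, and $(g_i,g_j)$ has nonzero degree for $i\neq j$.

Choose holomorphic $1$-forms $\omega_i$ on $\Sigma_i'$ such that $\chi(\gamma)=\re\int_\gamma\omega_i$ for $\gamma\in A_i$. We claim that
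\begin{equation}\label{relation}
g_1^\ast\omega_1+g_2^\ast\omega_2+g_3^\ast\omega_3=0.
\end{equation}
The left-hand side is a closed holomorphic $1$-form $\eta$ on $X'$. Since $\chi$ vanishes on $H\cap A$, all periods of $\re\eta$ are zero, so $\re\eta=dh$ for a real function $h$ on $X'$. Locally $h$ is the real part of a holomorphic function, so it is constant by compactness and the maximum principle. Thus $\re\eta=0$, and hence $\eta=0$.

None of the three forms is zero. Indeed, suppose that $\omega_k=0$ and let $i,j$ be the other two indices. Having nonzero degree, $(g_i,g_j)$ is a local biholomorphism at some point. Near that point $dg_i$ and $dg_j$ are independent, so~\eqref{relation} forces $\omega_i$ and $\omega_j$ to vanish on open sets. Then all three forms are zero, contradicting $\chi\neq 0$.

Since $\Sigma_2'$ and $\Sigma_3'$ have genus at least $2$, the forms $\omega_2$ and $\omega_3$ have zeros. Since $(g_2,g_3)$ is surjective, there is a point $x\in X'$ such that $g_2(x)$ is a zero of $\omega_2$ and $g_3(x)$ is a zero of $\omega_3$. For each $i$, the local primitive of $\omega_i$ vanishing at $g_i(x)$ is nonconstant. It therefore equals $t_i^{k_i}$ for a suitable coordinate $t_i$ centered at $g_i(x)$, with $k_1\ge 1$ and $k_2,k_3\ge 2$. Set
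$$z=t_1\circ g_1,\qquad u=t_2\circ g_2,\qquad v=t_3\circ g_3.$$
These functions vanish at $x$, and integrating~\eqref{relation} near $x$ gives
$$z^{k_1}+u^{k_2}+v^{k_3}=0.$$
As $g_1$ is a submersion, $z$ is part of a coordinate system $(z,w)$ centered at $x$. By Lemma~\ref{local}, $u$ vanishes on $\{z=0\}$. Projecting to $X$, we see that $f_2$ is constant on a nonempty open subset of a fiber of $f_1$. This fiber is a connected Riemann surface, so $f_2$ is constant on all of it. This contradicts Lemma~\ref{pairs}.\hfill $\Box$

\section{Monodromy and ${\rm CAT}(0)$ spaces}\label{seccat}

The next lemma is known, even for semihyperbolic groups; see~\cite{ab} and~\cite[Ch.~III.$\Gamma$.4]{bh}. We give a proof to keep the text self-contained. The same counting of conjugates is used for another purpose in~\cite[Proposition 33]{lip}.

\begin{lemma}\label{centralizer}
In a ${\rm CAT}(0)$ group $G$, the centralizer $\Lambda$ of a finite set $\{r_1,\ldots,r_k\}$ is finitely generated.
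\end{lemma}
{\it Proof.} Let $(E,d)$ be a ${\rm CAT}(0)$ space on which $G$ acts as in the definition. Fix $o\in E$. Choose $\rho$ such that every point of $E$ is within distance $\rho$ of a point of $Go$, and such that $d(o,r_jo)\le\rho$ for all $j$. The set
$$C=\{x\in E \mid d(x,r_jx)\le\rho \mbox{ for } 1\le j\le k\}$$
is $\Lambda$-invariant and contains $o$. It is convex, by convexity of the metric~\cite[II.2.2]{bh}.

If $g\in G$ and $go$ is within distance $\rho$ of a point of $C$, then $d(o,g^{-1}r_jg\,o)\le 3\rho$ for all $j$. By proper discontinuity, the tuple $(g^{-1}r_jg)_{1\le j\le k}$ takes finitely many values for such $g$. This tuple determines the coset $\Lambda g$, so all such $g$ lie in finitely many cosets $\Lambda g_1,\ldots,\Lambda g_m$. Hence every point of $C$ is within distance $D=\rho+\max_l d(o,g_lo)$ of a point of $\Lambda o$.

For $\lambda\in\Lambda$, the segment $[o,\lambda o]$ lies in $C$. Cutting it into pieces of length at most $1$, we find $1=\lambda_0,\lambda_1,\ldots,\lambda_N=\lambda$ in $\Lambda$ with $d(\lambda_io,\lambda_{i+1}o)\le 2D+1$. So $\Lambda$ is generated by its elements moving $o$ by at most $2D+1$, and there are finitely many of them.\hfill $\Box$

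\vspace{.3cm}

\noindent {\it Proof of Theorem~\ref{cat}.} Let $\Lambda$ be the centralizer of $R$ in $G$. An element $g\in G$ acts on $R$ as conjugation by $r\in R$ exactly when $r^{-1}g\in\Lambda$. The kernel of the monodromy is thus the image of $\Lambda$ in $G/R$, and it is finitely generated by Lemma~\ref{centralizer}. The last assertion follows from the classical fact that a finitely generated normal subgroup of a surface group is trivial or of finite index~\cite{greenberg}.\hfill $\Box$

\section{Further remarks}\label{secrem}

We end with two comments on the hypotheses of Theorem~\ref{three}.

\begin{rem}
{\rm It is enough to assume that $\Sigma_2$ and $\Sigma_3$ are hyperbolic for the orbifold structures defined by the multiple fibers. As in~\cite[Remark 29]{lip}, one passes to a finite covering of $X$ on which $f_2$ and $f_3$ lift to maps onto Riemann surfaces of genus at least $2$. The Stein factorizations of the three maps on this covering are pairwise distinct, since $df_i\wedge df_j\not\equiv 0$, and the first one is a submersion. Theorem~\ref{three} applies to them. The fundamental groups of their bases have finite index images in the groups $\pi_1(\Sigma_i)$, which gives the conclusion for $X$.}
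\end{rem}

\begin{rem}
{\rm The submersion hypothesis provides the coordinate $z$ in Lemma~\ref{local}, and the genus hypothesis provides the inequalities $b,c\ge 2$. Neither can simply be dropped. Let $q : \Sigma\to E$ be a ramified double covering of an elliptic curve. On a generic fiber of the map $q(x_1)+q(x_2)+q(x_3)$ from $\Sigma^3$ to $E$, as studied by Dimca, Papadima and Suciu~\cite{dps}, the three projections are distinct fibrations. The image of its fundamental group lies in the kernel of a surjection $\pi_1(\Sigma)^3\to\Z^2$. On $\Sigma^2$, the two projections are submersions and $q(x_1)+q(x_2)$ is a third fibration, with base $E$. The image of the fundamental group in $\pi_1(\Sigma)^2\times\Z^2$ is the graph of a morphism. In both cases the index is infinite.}
\end{rem}

\end{document}
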